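\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\per}{\opname{per}}
\newcommand{\md}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Cone}{\opname{Cone}}
\newcommand{\cok}{\opname{cok}}
\newcommand{\im}{\opname{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

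\title{Phantoms over algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an infinite field. It is shown that every universal phantom category over $k$ is an admissible subcategory of the derived category of a finite-dimensional algebra which has finite global dimension and only two simple modules. This algebra is derived simple. More generally, if a smooth and proper dg category can be realised inside the derived category of an elementary algebra of finite global dimension, then its Euler form determines, up to an error of at most two, the least number of simple modules that is needed.
\end{abstract}

\maketitle

\section{Introduction}

Among algebras of finite global dimension, those with two simple modules are the first whose derived categories can be decomposed in a non-trivial way. Liu and Yang \cite{LiuYang} settled the case in which the pieces are again derived categories of algebras. Over an algebraically closed field, such an algebra is derived simple unless it is derived equivalent to a quasi-hereditary algebra, and then its derived category is that of a graded Kronecker algebra. (Their characterisation of quasi-hereditary algebras does not extend to more simple modules, by \cite{Kalck16}.) This leaves open what the derived simple algebras contain. They have been studied through explicit families \cite{Green80,Happel91,KirkmanKuzmanovich,Orlov23,Orlov24}, some of which behave like curves \cite{Orlov24}.

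The subcategories which are hardest to detect are the \emph{phantoms}, that is, non-zero admissible subcategories with vanishing additive invariants. They were first found in algebraic geometry \cite{BGKS,GorchinskiyOrlov}. Krah's phantom \cite{Krah} lives over an algebra with $13$ simple modules \cite{Kalck23}. Recently Liu and Shen \cite{LiuShen} found a phantom over an algebra with three simple modules; they also report an unpublished result of Kuznetsov which places Krah's phantom in a category with a full exceptional collection of length three. By results of Efimov \cite{Efimov} and Orlov \cite{Orlov16}, every phantom occurs over some algebra of finite global dimension, but the number of simple modules depends on the phantom.

\begin{question}
Which categories occur as admissible subcategories of $\cd^b(\md B)$, where $B$ has finite global dimension and a given number of simple modules? Can a phantom occur when this number is two?
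\end{question}

We show that all phantoms occur with two simple modules. Here a phantom is a non-zero smooth and proper dg algebra whose diagonal bimodule has class zero, see Section~\ref{ss:phantoms}. With one simple module none occurs.

\begin{theorem}[=\ref{t:two-simples}]\label{t:thm1}
Let $k$ be an infinite field and $R$ a phantom over $k$. Then $\per(R)$ is equivalent to an admissible subcategory of $\cd^b(\md B)$, where $B$ is a derived simple finite-dimensional algebra of finite global dimension with two simple modules.
\end{theorem}

This is the case $A=0$ of the next theorem, which says that an embedding of Euler forms lifts to an embedding of categories at the cost of two more simple modules. Its hypothesis on the diagonal class is necessary for any such embedding.

\begin{theorem}[=\ref{t:main}]\label{t:thm2}
Let $k$ be an infinite field. Let $R$ be a smooth and proper dg algebra with decomposable diagonal class, and $A$ an elementary algebra of finite global dimension with $n\geq 0$ simple modules. If there is a homomorphism $K_0(R)\to K_0(A)$ preserving the Euler forms, then $\per(R)$ is equivalent to an admissible subcategory of $\cd^b(\md B)$, where $B$ is an elementary algebra of finite global dimension with $n+2$ simple modules.
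\end{theorem}

In particular, $2r+3$ simple modules always suffice, where $r$ is the rank of $K_0(R)$ (Corollary~\ref{c:bounds}).

The key point is that the Kronecker algebra has an unlimited supply of pairwise orthogonal modules, one for each point of the projective line. We use them in place of exceptional objects, as auxiliary vertices which do not enlarge the Grothendieck group. Such a vertex has endomorphism algebra $k[x]$ instead of $k$, so it can only produce bimodules whose class is zero. Thomason's theorem on dense subcategories shows that it produces all of them. The other difficulty is to obtain an algebra rather than a dg algebra. For this we replace complexes of bimodules by bimodules, using modules which are invisible from the category to be embedded.

The decomposability condition and its connection with Thomason's theorem come from \cite{Efimov}. Extensions of the Kronecker algebra attached to points of the projective line appear in \cite{Orlov23,Orlov24}. No result of these papers is used in the proofs.

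The algebras with vertices $k[x]$ are studied in Section~\ref{s:chain}. The theorems are proved in Section~\ref{s:main}, and Section~\ref{s:examples} contains examples.

\smallskip

Throughout, $k$ is an infinite field, and modules are right modules unless stated otherwise. An algebra is \emph{elementary} if it is finite-dimensional and its quotient by the radical is a product of copies of $k$.

\section{Preliminaries}

In this section we fix the notation for bimodules, recall phantoms, and introduce the auxiliary algebras used in the construction.

\subsection{Derived categories and bimodules}

Our reference is \cite{Keller94}. For a dg algebra $C$, let $\cd(C)$ be its derived category and $\per(C)$ the subcategory of perfect modules. We regard $C$-$C'$-bimodules as objects of $\cd(C^{\op}\ten_k C')$. The symbol $\ten_C$ always denotes the \emph{derived} tensor product, and the subscript is omitted when it is clear. The \emph{fibre} of a morphism $g$ is $\Cone(g)[-1]$.

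Let $F$ be a $C$-$C'$-bimodule which is perfect over $C'$. Put $F^\vee=\RHom_{C'}(F,C')$. Then $\RHom_{C'}(F,Y)\cong Y\ten_{C'}F^\vee$, and there are morphisms of bimodules
\[
\eta:C\longrightarrow F\ten_{C'}F^\vee\cong\RHom_{C'}(F,F),\qquad F^\vee\ten_CF\longrightarrow C'
\]
satisfying the triangle identities.

From now on $R$ is a dg algebra which is \emph{smooth} ($R$ is a perfect $R$-$R$-bimodule) and \emph{proper} ($\dim_k H^*R<\infty$). Then a dg module over $R$, $R^{\op}$ or $R^e=R^{\op}\ten_kR$ is perfect if and only if its total cohomology is finite-dimensional.

Let $A$ be an elementary algebra of finite global dimension. We say that $R$ \emph{embeds into} $A$ if there is an $R$-$A$-bimodule $F$ with finite-dimensional total cohomology such that $\eta:R\to\RHom_A(F,F)$ is a quasi-isomorphism. In this case
\[
?\ten_RF:\ \per(R)\longrightarrow\cd^b(\md A)
\]
is fully faithful. It has the right adjoint $?\ten_AF^\vee$ and the left adjoint $?\ten_A\RHom_{R^{\op}}(F,R)$, so its image is admissible. Every admissible subcategory of $\cd^b(\md A)$ arises in this way: take the dg endomorphism algebra of a generator, which is smooth by \cite{LuntsSchnuerer}.

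\subsection{Grothendieck groups and phantoms}\label{ss:phantoms}

Write $K_0(R)=K_0(\per(R))$, and let $\chi(?,?)$ be the Euler form on it. We say that $R$ has \emph{decomposable diagonal class} if
\begin{equation}\label{eq:diagonal}
[R]=\sum_{i=1}^l\,[V_i\ten_kU_i]\quad\text{in }K_0(R^e)
\end{equation}
for some $V_i\in\per(R^{\op})$ and $U_i\in\per(R)$. Then for every $Y\in\per(R)$ we have
\begin{equation}\label{eq:dual-basis}
[Y]=\sum_i\chi(Y\ten_RV_i)\,[U_i],
\end{equation}
where $\chi(Y\ten_RV_i)$ is the Euler characteristic. So $K_0(R)$ is a direct summand of $\Z^l$.

We call $R$ a \emph{phantom} if $H^*R\neq0$ and $[R]=0$ in $K_0(R^e)$. This is the notion of a universal phantom \cite{GorchinskiyOrlov,Efimov}. Inside the derived category of an algebra it agrees with the naive notion:

\begin{lemma}\label{l:necessary}
Suppose that $R$ embeds into an elementary algebra $A$ of finite global dimension. Then $R$ has decomposable diagonal class, and $K_0(R)\to K_0(A)$ preserves the Euler forms. If $H^*R\neq 0$, then $R$ is a phantom if and only if $K_0(R)=0$.
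\end{lemma}

\begin{proof}
The bimodule $A$ has a finite resolution by direct sums of bimodules $Ae\ten_kfA$, with $e,f$ idempotents \cite[1.5]{Happel89}. Since $R\cong F\ten_AA\ten_AF^\vee$, the class $[R]$ is a linear combination of the classes $[Fe\ten_kfF^\vee]$. It vanishes if $K_0(R)=0$. The converse follows from \eqref{eq:dual-basis}. A fully faithful functor preserves Euler forms.
\end{proof}

We need the following result of Thomason. A triangulated subcategory is \emph{dense} if every object of the ambient category is a direct summand of one of its objects.

\begin{theorem}[{\cite[Theorem 2.1]{Thomason}}]\label{t:thomason}
Let $\cs$ be a strictly full dense triangulated subcategory of an essentially small triangulated category $\mathcal T$. An object of $\mathcal T$ lies in $\cs$ if and only if its class lies in the image of $K_0(\cs)\to K_0(\mathcal T)$. In particular, $\cs$ contains all objects of class zero.
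\end{theorem}

\subsection{Chain algebras}\label{ss:chain}

Let $A$ be an elementary algebra of finite global dimension, possibly zero. A \emph{chain algebra over $A$} is an algebra $\Gamma$ with orthogonal idempotents $e_0,\ldots,e_m$ of sum $1$ such that
\begin{itemize}
\item $e_0\Gamma e_0=A$, and $e_i\Gamma e_i=k[x_i]$ is a polynomial algebra for $i\geq1$;
\item $e_i\Gamma e_j=0$ for $i>j$;
\item the ideal $N=\bigoplus_{i<j}e_i\Gamma e_j$ is finite-dimensional, and $x=x_1+\ldots+x_m$ acts nilpotently on it from both sides.
\end{itemize}
It is \emph{pure} if $A=0$. A module or bimodule over chain algebras is \emph{nil} if it is finite-dimensional and the elements $x$ act nilpotently. The simple nil $\Gamma$-modules are the simple $A$-modules and the modules $S_i=k[x_i]/(x_i)$. For large $c$ the element $z=x^c$ annihilates $N$ on both sides. It is then central, and $\Gamma$ is a finitely generated $k[z]$-module. For $i\geq1$ put
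\[
K_i=(e_i\Gamma\xrightarrow{\ x_i\ }e_i\Gamma),\quad\text{in degrees $-1$ and $0$.}
\]

Let each of $C$, $C'$, $C''$ be $R$ or a chain algebra. We write $\cn(C,C')$ for the thick subcategory of $\cd(C^{\op}\ten_kC')$ formed by the bimodules with finite-dimensional total cohomology on which $x$ acts nilpotently, on each side where there is a chain algebra. Put $\cn(C')=\cn(k,C')$. Thus $\cn(R,R)=\per(R^e)$. The class of a bimodule is always taken in $K_0(\cn(C,C'))$.

\begin{lemma}\label{l:finite}
Let $\Gamma$, $\Gamma_1$, $\Gamma_2$ be chain algebras.
\begin{itemize}
\item[(a)] $\cn(\Gamma)$ is the thick subcategory generated by $e_0\Gamma,K_1,\ldots,K_m$. The analogous statement holds for left modules. In particular, the objects of $\cn(C,C')$ are perfect on each side.
\item[(b)] If $Y\in\cn(C,C')$ and $Y'\in\cn(C',C'')$, then $Y\ten_{C'}Y'\in\cn(C,C'')$. The duals $Y^\vee$ and $\RHom_{C^{\op}}(Y,C)$ lie in $\cn(C',C)$.
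\item[(c)] An object of $\cn(\Gamma_1,\Gamma_2)$ with cohomology in degrees $a,\ldots,b$ is isomorphic to a complex of nil bimodules concentrated in these degrees.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cohomology of $K_i$ is nil. It has the composition factor $S_i$ once, and its other factors are $S_j$ with $j>i$. By descending induction all $S_i$ lie in the subcategory generated by the $K_j$. Hence so does $e_0N$. Therefore $A=e_0\Gamma/e_0N$, and with it every simple $A$-module, lies in the subcategory generated by $e_0\Gamma$ and the $K_j$. For left modules use $\Gamma e_0=A$, the $K_i^\vee$ and ascending induction.

(b) Over $C''$ the tensor product lies in the thick subcategory generated by $Y'$, and over $C$ it lies in the one generated by $Y$. By (a), or by properness of $R$, the dual $Y^\vee$ satisfies the required condition as a left $C'$-module. If $C$ is a chain algebra, then $x\in C$ gives an endomorphism of $Y$ in $\cd(C')$ which is nilpotent on cohomology. It is nilpotent by Fitting's lemma, since the endomorphism algebra is finite-dimensional. So $x$ acts nilpotently on $H^*Y^\vee$. The other dual is treated in the same way.

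(c) The algebra $\Gamma_1^{\op}\ten_k\Gamma_2$ is finite over a central image of $k[z_1,z_2]$. By the Artin--Rees lemma, its $(z_1,z_2)$-power torsion modules are closed under injective hulls. So the given object is isomorphic to a complex of torsion modules, which we truncate to the degrees $a,\ldots,b$. Torsion modules are unions of nil submodules. Hence a quasi-isomorphic subcomplex with nil terms can be chosen by descending induction on the degree.
\end{proof}

\section{Constructions with chain algebras}\label{s:chain}

In this section we show that all vertices $k[x_i]$ of a chain algebra can be traded for two ordinary vertices. We then explain how to glue chain algebras along a complex of bimodules without leaving the class of ordinary algebras.

\subsection{Extensions of the Kronecker algebra}

Let $\Gamma$ be a chain algebra over $A$ with $m\geq1$. Choose distinct $\lambda_1,\ldots,\lambda_m\in k$. This is the only place where we need $k$ to be infinite. Put
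\[
e=e_1+\ldots+e_m,\qquad t=\sum_{i=1}^m(x_i+\lambda_ie_i),\qquad N_0=e_0Ne,\qquad N_1=eNe,
\]
and, with the multiplication of $\Gamma$,
\[
B(\Gamma)=\begin{pmatrix}A&N_0&N_0\\ 0&ke\oplus N_1&ke\oplus kt\oplus N_1\\ 0&N_1&ke\oplus N_1\end{pmatrix}.
\]
The matrices with entries in $N$ form a nilpotent ideal, and the quotient is the product of $A$ and the Kronecker algebra. So $B(\Gamma)$ is elementary and has two more simple modules than $A$. Sending a $\Gamma$-module $Y$ to the space of rows $(Ye_0,Ye,Ye)$ defines an exact functor $\Theta$ to $B(\Gamma)$-modules.

\begin{proposition}\label{p:kronecker}
The algebra $B=B(\Gamma)$ has finite global dimension, and $\Theta:\cn(\Gamma)\to\cd^b(\md B)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $P_0,P_1,P_2$ be the three rows of $B$. Then $P_0=\Theta(e_0\Gamma)$, and $P_1,P_2\subseteq\Theta(e\Gamma)$. Put $L_i=(P_2\xrightarrow{t-\lambda_ie}P_1)$. Since $e_i(t-\lambda_ie)=x_i$, left multiplication by $e_i$ is a chain map $u_i:L_i\to\Theta K_i$.

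We claim that $u_i$ is a quasi-isomorphism. It maps the subcomplex $(\Theta(eN)\to\Theta(eN))$ quasi-isomorphically to $(\Theta(e_iN)\to\Theta(e_iN))$, because $t-\lambda_ie$ acts invertibly on $e_jN$ for $j\geq 1$, $j\neq i$. The quotient of $L_i$ has the two non-zero columns $(0\to ke)$ and $(ke\xrightarrow{t-\lambda_ie}ke\oplus kt)$. Each of them maps quasi-isomorphically to $(k[x_i]\xrightarrow{x_i}k[x_i])$. The claim follows.

Let $Y$ be a nil $\Gamma$-module. The map $\Hom_\Gamma(K_i,Y)\to\Hom_B(L_i,\Theta Y)$ given by $\Theta$ and $u_i$ is the inclusion
\[
(Ye_i\xrightarrow{\ x_i\ }Ye_i)\ \longrightarrow\ (Ye\xrightarrow{t-\lambda_ie}Ye).
\]
It is a quasi-isomorphism, since $t-\lambda_ie$ is invertible on $Ye_j$ for $j\geq 1$, $j\neq i$. Moreover $\Hom_\Gamma(e_0\Gamma,Y)=Ye_0=\Hom_B(P_0,\Theta Y)$. By Lemma~\ref{l:finite}~(a), $\Theta$ is fully faithful on $\cn(\Gamma)$ and takes it into $\per(B)$.

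In particular $P_0/\Theta(e_0N)$, $P_1/\Theta(eN)$ and $P_2/\Theta(eN)$ are perfect over $B$. Their sum is the regular module over the product of $A$ and the Kronecker algebra, which has finite global dimension. So all simple $B$-modules are perfect.
\end{proof}

\subsection{Acyclic covers}

Let $\Gamma$ be a pure chain algebra and $F\in\cn(R,\Gamma)$. A complex $Y$ of $\Gamma$-modules is \emph{$F$-acyclic} if $\RHom_\Gamma(F,Y)=0$. The pair $(\Gamma,F)$ is \emph{flexible} if each $S_i$ is a composition factor of some $F$-acyclic nil module.

Let $W$ be a nil $\Gamma$-module with a nilpotent endomorphism $\xi$. Then $W^*=\Hom_k(W,k)$ is a $\Gamma$-$k[x_{m+1}]$-bimodule, with $x_{m+1}$ acting through $\xi$, and
\[
\Gamma'=\begin{pmatrix}\Gamma&W^*\\0&k[x_{m+1}]\end{pmatrix}
\]
is a pure chain algebra. Restriction along $\Gamma'\to\Gamma$ is fully faithful on derived categories, because the exact functor $Y\mapsto Y(1-e_{m+1})$ is left adjoint and left inverse to it. An algebra obtained from $\Gamma$ by finitely many such steps is called an \emph{enlargement} of $\Gamma$. We regard modules over $\Gamma$ as modules over any enlargement without changing the notation. This does not affect $\RHom$, nor $F$-acyclicity.

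\begin{lemma}\label{l:one-step}
If $\cok\xi$ is $F$-acyclic, then there is an exact sequence of nil $\Gamma'$-modules $0\to S_{m+1}\to J\to\ker\xi\to0$ with $J$ being $F$-acyclic.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $k[x_{m+1}]/(x_{m+1})$ over $k[x_{m+1}]$. Put $I=\Hom_{k[x_{m+1}]}(\Gamma'e_{m+1},E)$. Then $\Hom_{\Gamma'}(Y,I)=\Hom_{k[x_{m+1}]}(Ye_{m+1},E)$ for all $Y$. So $I$ is injective, and it is $F$-acyclic because $Fe_{m+1}=0$.

We have $Ie_{m+1}=E$ and $I(1-e_{m+1})=\Hom_{k[x_{m+1}]}(W^*,E)\cong W$. Multiplication by $x_{m+1}$ on $E$ induces an endomorphism of $I$. On $E$ it is surjective with one-dimensional kernel, and on $W$ it is $\xi$. Its kernel $J$ is therefore an extension of the required form. The exact sequence $0\to J\to I\to I\to\cok\xi\to0$ shows that $J$ is $F$-acyclic.
\end{proof}

\begin{lemma}\label{l:cover}
Let $(\Gamma,F)$ be flexible and $Y$ a nil $\Gamma$-module. Then there is an enlargement $\Gamma''$ such that $(\Gamma'',F)$ is flexible and $Y$ is a quotient of an $F$-acyclic nil $\Gamma''$-module.
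\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:one-step} twice. Each application preserves flexibility, since the new simple module is a composition factor of $J$.

First choose an $F$-acyclic nil module $I$ in which all $S_i$ occur, and a composition series $I=I_0\supset\ldots\supset I_l=0$. On $\bigoplus_{j=1}^lI/I_j$ consider the endomorphism given by the projections $I/I_{j+1}\to I/I_j$, and by zero on $I/I_1$. Its cokernel is $I$, and its kernel is $\bigoplus_jI_{j-1}/I_j$. So over an enlargement $\Gamma'$ there is an $F$-acyclic nil module $J$ which maps onto each of $S_1,\ldots,S_m$.

Next choose a composition series $Y=Y_0\supset\ldots\supset Y_s=0$. Put $Y_{-1}=Y$ and $W_1=\bigoplus_{j=-1}^{s-1}Y_j$. Let $\xi_1$ be the endomorphism of $W_1$ given by the inclusions $Y_j\to Y_{j-1}$, and by zero on $Y_{-1}$. Then $\ker\xi_1=Y_{-1}\subseteq\im\xi_1$, and $\cok\xi_1=\bigoplus_{j\geq0}Y_j/Y_{j+1}$. Choose a surjection $p:J^{\oplus s}\to\cok\xi_1$ and form the pull-back of $\Gamma'$-modules
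\[
W=W_1\times_{\cok\xi_1}J^{\oplus s},\qquad\xi(w,y)=(\xi_1w,0).
\]
The image of $\xi$ is the kernel of the surjection $W\to J^{\oplus s}$. So $\cok\xi\cong J^{\oplus s}$ is $F$-acyclic. Moreover $\ker\xi=Y_{-1}\oplus\ker p$. Now Lemma~\ref{l:one-step} gives an $F$-acyclic nil module mapping onto $Y$.
\end{proof}

\begin{proposition}\label{p:rectify}
Let $\Gamma_1$ be a chain algebra, $(\Gamma_2,F_2)$ a flexible pair and $X\in\cn(\Gamma_1,\Gamma_2)$. After replacing $\Gamma_2$ by an enlargement for which $(\Gamma_2,F_2)$ is still flexible, there are a nil $\Gamma_1$-$\Gamma_2$-bimodule $M$, an integer $a$ and a morphism $X\to M[a]$ whose cone is $F_2$-acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:finite}~(c) we may assume that $X$ is a complex of nil bimodules in degrees $b',\ldots,b$. We use induction on $b-b'$, the case $b=b'$ being trivial. Suppose $b>b'$. By Lemma~\ref{l:cover}, after an enlargement the right module $X^b$ is a quotient of an $F_2$-acyclic nil module $J$. Choose a central power $z$ of $x\in\Gamma_1$ with $zX^b=0$. Then $I=\Gamma_1/(z)\ten_kJ$ is an $F_2$-acyclic nil bimodule mapping onto $X^b$. The cone $X_1$ of $I[-b]\to X$ has cohomology in degrees $b',\ldots,b-1$, and $X\to X_1$ has $F_2$-acyclic cone. Apply the induction hypothesis to $X_1$.
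\end{proof}

\subsection{Gluing}\label{ss:gluing}

Let $\Gamma_1$ be a chain algebra over $A$ and $F_1\in\cn(R,\Gamma_1)$. Let $(\Gamma_2,F_2)$ be a flexible pair. Suppose we are given
\[
X\in\cn(\Gamma_1,\Gamma_2)\quad\text{and}\quad\varphi:F_2\to F_1\ten X\ \text{ in }\cn(R,\Gamma_2).
\]
Apply Proposition~\ref{p:rectify}, and shift $F_2$ and $X$ simultaneously so that $a=0$. We obtain a triangle $X\xrightarrow{c}M\to X'\to X[1]$ with $M$ a nil bimodule and $X'$ being $F_2$-acyclic. Then $Y\ten X'$ is $F_2$-acyclic for every $Y\in\per(\Gamma_1)$. The algebra
\[
\Gamma=\begin{pmatrix}\Gamma_1&M\\0&\Gamma_2\end{pmatrix}
\]
is a chain algebra over $A$. Let $\eps_1,\eps_2$ be its two diagonal idempotents. The functors $j_!=\,?\ten_{\Gamma_1}\eps_1\Gamma$ and $i_*=\,?\ten_{\Gamma_2}\eps_2\Gamma$ are left adjoint to $Z\mapsto Z\eps_1$ and $Z\mapsto Z\eps_2$. The morphism $\varphi_M=(1\ten c)\varphi:F_2\to F_1\ten M=(j_!F_1)\eps_2$ gives a triangle
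\begin{equation}\label{eq:glued}
i_*F_2\longrightarrow j_!F_1\longrightarrow F\longrightarrow i_*F_2[1]
\end{equation}
in $\cn(R,\Gamma)$. We call $(\Gamma,F)$ a \emph{gluing along $(X,\varphi)$}. Note that $F\eps_1=F_1$ and $F\eps_2=\Cone(\varphi_M)$.

\begin{proposition}\label{p:gluing}
A gluing has the following properties.
\begin{itemize}
\item[(a)] If $(\Gamma_1,F_1)$ is a flexible pair, then so is $(\Gamma,F)$.
\item[(b)] Let $C$ be $R$ or a chain algebra, let $Z_j\in\cn(C,\Gamma_j)$ for $j=1,2$, and let $\psi:Z_1\ten X\to Z_2$ be a morphism. Then there is $Z\in\cn(C,\Gamma)$ such that $\RHom_\Gamma(F,Z)$ is the fibre of the morphism of $C$-$R$-bimodules
\[
\RHom_{\Gamma_1}(F_1,Z_1)\longrightarrow\RHom_{\Gamma_2}(F_2,Z_2),\qquad f\mapsto\psi(f\ten1)\varphi.
\]
If $[Z_2]=0$, then $[Z]=[Z_1]$, where $Z_1$ is viewed as a $\Gamma$-module through $\Gamma\to\Gamma_1$.
\item[(c)] Suppose that $\varphi_*:H^*\RHom(F_2,F_2)\to H^*\RHom(F_2,F_1\ten X)$ is injective and that
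\[
\theta:H^*\RHom(F_1,F_1)\longrightarrow\cok\varphi_*,\qquad f\mapsto(f\ten1)\varphi,
\]
is surjective. Then the functor $Z\mapsto Z\eps_1$ identifies $H^*\RHom_\Gamma(F,F)$ with $\ker\theta$.
\end{itemize}
\end{proposition}

In (b) the object $Z_2$ is shifted along with $F_2$ and $X$. The formula there stands for the morphism adjoint to the composite
\begin{equation}\label{eq:composite}
W_1\ten_RF_2\xrightarrow{1\ten\varphi}W_1\ten_RF_1\ten X\xrightarrow{\mathrm{ev}\ten1}Z_1\ten X\xrightarrow{\ \psi\ }Z_2,
\end{equation}
where $W_1=\RHom_{\Gamma_1}(F_1,Z_1)$.

\begin{proof}
For any $Z$, the triangle \eqref{eq:glued} shows that $\RHom_\Gamma(F,Z)$ is the fibre of
\begin{equation}\label{eq:hom}
\RHom_{\Gamma_1}(F_1,Z\eps_1)\longrightarrow\RHom_{\Gamma_2}(F_2,Z\eps_2),\qquad f\mapsto\mu_Z(f\ten1)\varphi_M,
\end{equation}
where $\mu_Z:Z\eps_1\ten M\to Z\eps_2$ is the multiplication.

(a) If $I_j$ is an $F_j$-acyclic $\Gamma_j$-module, then $I_1\oplus I_2$ is $F$-acyclic by \eqref{eq:hom}.

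(b) Form the homotopy push-out
\[
\xymatrix{Z_1\ten X\ar[r]^\psi\ar[d]_{1\ten c}&Z_2\ar[d]^w\\ Z_1\ten M\ar[r]^{\psi'}&Z_2'.}
\]
The cone of $w$ is $Z_1\ten X'$, which is $F_2$-acyclic. Let $Y$ be the fibre of $\psi'$, and let $Z'$ be the cone of the induced morphism $i_*Y\to j_!Z_1$. Then $Z'\eps_1=Z_1$, $Z'\eps_2\cong Z_2'$ and $\mu_{Z'}=\psi'$. By \eqref{eq:hom}, $\RHom_\Gamma(F,Z')$ is the required fibre. Put $Z=Z'\oplus i_*(Z_1\ten X')[1]$. The second summand is $F$-acyclic, and $[Z\eps_2]=[Z_2]$. The last assertion follows from the exact sequence $0\to Z\eps_2\to Z\to Z\eps_1\to0$.

(c) The morphism $1\ten c$ induces a quasi-isomorphism on $\RHom(F_2,?)$. Hence $H^*\RHom(F_2,\Cone(\varphi_M))\cong\cok\varphi_*$, and for $Z=F$ the map \eqref{eq:hom} induces $\theta$ on cohomology.
\end{proof}

\section{The main results}\label{s:main}

In this section we prove Theorems~\ref{t:thm1} and \ref{t:thm2}. We first show that every bimodule of class zero factors through a pure chain algebra. This is then used twice: to make $\per(R)$ a retract of $\cn(\Gamma)$, and to turn the retraction into a full embedding.

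\subsection{Bimodules of class zero}

Let $C$ be $R$ or a chain algebra. A \emph{null presentation} of $W\in\cn(C,R)$ is an isomorphism
\[
W\cong\RHom_\Gamma(F,Z),
\]
where $(\Gamma,F)$ is a flexible pair, $Z\in\cn(C,\Gamma)$, $[F]=0$ and $[Z]=0$.

\begin{lemma}\label{l:fibre}
Let $\Gamma_1$ be a chain algebra over $A$, let $F_1\in\cn(R,\Gamma_1)$ and $Z_1\in\cn(C,\Gamma_1)$, and put $W_1=\RHom_{\Gamma_1}(F_1,Z_1)$. Let $g:W_1\to W_2$ be a morphism in $\cn(C,R)$, where $W_2$ has a null presentation $\RHom_{\Gamma_2}(F_2,Z_2)$. Then the fibre of $g$ is isomorphic to $\RHom_\Gamma(F,Z)$, where $(\Gamma,F)$ is a gluing of $(\Gamma_1,F_1)$ and $(\Gamma_2,F_2)$, $[F]=[j_!F_1]$ and $[Z]=[Z_1]$.
\end{lemma}

\begin{proof}
Take $X=F_1^\vee\ten_RF_2$ and $\varphi=\eta\ten1:F_2\to F_1\ten F_1^\vee\ten F_2$. Then $Z_1\ten X=W_1\ten_RF_2$. Let $\psi:W_1\ten_RF_2\to Z_2$ be adjoint to $g$. By a triangle identity, the composite of the first two morphisms in \eqref{eq:composite} is the identity. So \eqref{eq:composite} is adjoint to $g$. Now apply Proposition~\ref{p:gluing}~(b) and \eqref{eq:glued}.
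\end{proof}

\begin{proposition}\label{p:null}
Every $W\in\cn(C,R)$ with $[W]=0$ has a null presentation.
\end{proposition}

\begin{proof}
Let $\cs\subseteq\cn(C,R)$ consist of the objects having a null presentation. It is closed under isomorphisms and shifts. By Lemma~\ref{l:fibre} and Proposition~\ref{p:gluing}~(a) it is closed under fibres. By Theorem~\ref{t:thomason} it remains to show that $\cs$ is dense.

Consider the pure chain algebra
\[
\Gamma_0=\begin{pmatrix}k[x_1]&k\alpha\\0&k[x_2]\end{pmatrix},\qquad x_1\alpha=0=\alpha x_2.
\]
Left multiplication by $\alpha$ is a chain map $K_2\to K_1$. Let $E$ be its cone. The module $I=e_1\Gamma_0/x_1\Gamma_0$ has composition factors $S_1$ and $S_2$. We have $\Hom(K_i,I)=(Ie_i\xrightarrow{0}Ie_i)$, and $\alpha:Ie_1\to Ie_2$ is bijective. Hence
\[
\RHom_{\Gamma_0}(E,I)=0,\qquad\RHom_{\Gamma_0}(E,S_1)\cong k\oplus k[-1].
\]
Let $R^*=\Hom_k(R,k)$, viewed as a left $R$-module. For $U\in\cn(C,k)$ put
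\[
F=(R^*\oplus R^*[1])\ten_kE,\qquad Z=(U\oplus U[1])\ten_kS_1.
\]
Then $(\Gamma_0,F)$ is flexible and $[F]=[Z]=0$. The bimodule $\RHom_{\Gamma_0}(F,Z)$ is a direct sum of eight shifts of $\Hom_k(R^*,U)\cong U\ten_kR$.

The direct summands of objects of $\cs$ form a thick subcategory, and we have shown that it contains all $U\ten_kR$. Since $R$ is smooth, any $W\cong W\ten_RR$ lies in the thick subcategory generated by $W\ten_kR$. So $\cs$ is dense.
\end{proof}

\subsection{From an isometry to an embedding}

Assume that $R$ has decomposable diagonal class, and fix an expression \eqref{eq:diagonal}. Let $A$ be an elementary algebra of finite global dimension, and let $\iota:K_0(R)\to K_0(A)$ be a homomorphism preserving the Euler forms. Choose $U_i'\in\per(A)$ with $[U_i']=\iota[U_i]$, and put
\[
F_A=\bigoplus_iV_i\ten_kU_i'\in\cn(R,A).
\]
By \eqref{eq:dual-basis}, the functor $?\ten_RF_A$ induces $\iota$. If $R$ is a phantom, one may take $A=0$ and $F_A=0$.

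\begin{proposition}\label{p:retract}
There are a chain algebra $\Gamma$ over $A$ and bimodules $F\in\cn(R,\Gamma)$ and $G\in\cn(\Gamma,R)$ such that
\[
F\ten_\Gamma G\cong R\ \text{ as bimodules},\qquad[G]=[F^\vee],\qquad Fe_0\cong F_A.
\]
\end{proposition}

\begin{proof}
Put $F_R=\bigoplus_iV_i\ten_kU_i$, so that $[F_R]=[R]$. Since $\iota$ preserves the Euler forms and $\RHom_R(?,?)$ is biadditive on classes of bimodules, we have in $K_0(R^e)$
\[
[F_A\ten_AF_A^\vee]=\sum_{i,j}\chi(U_j,U_i)\,[\Hom_k(V_j,V_i)]=[\RHom_R(F_R,F_R)]=[R].
\]
Let $Z_A=\RHom_R(F_A^\vee,R)\in\cn(R,A)$. Then
\[
W_1=\RHom_A(F_A,Z_A)\cong\RHom_R(F_A\ten_AF_A^\vee,R)
\]
also has class $[R]$. By Proposition~\ref{p:null}, $W_2=W_1\oplus R[1]$ has a null presentation. The fibre of the inclusion $W_1\to W_2$ is $R$. So Lemma~\ref{l:fibre}, with $\Gamma_1=A$, gives a chain algebra $\Gamma$ over $A$ and $F,Z\in\cn(R,\Gamma)$ with
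\[
\RHom_\Gamma(F,Z)\cong R,\qquad Fe_0\cong F_A,\qquad[F]=[j_!F_A],\qquad[Z]=[Z_A].
\]
Put $G=\RHom_{R^{\op}}(Z,R)$. As $F$ is perfect over $\Gamma$,
\[
F\ten_\Gamma G\cong\RHom_{R^{\op}}(\RHom_\Gamma(F,Z),R)\cong R.
\]
Finally, view $F_A^\vee$ as a $\Gamma$-$R$-bimodule through $\Gamma\to A$. By biduality over $R$ we have $[G]=[\RHom_{R^{\op}}(Z_A,R)]=[F_A^\vee]$. Since $\Gamma e_0=A$, we also have $[F^\vee]=[\RHom_A(F_A,\Gamma e_0)]=[F_A^\vee]$.
\end{proof}

\begin{proposition}\label{p:embed}
There are a chain algebra $\Gamma$ over $A$ and $F\in\cn(R,\Gamma)$ such that $\eta:R\to\RHom_\Gamma(F,F)$ is a quasi-isomorphism and $Fe_0\cong F_A$.
\end{proposition}

\begin{proof}
Let $\Gamma_1$, $F_1$, $G$ be given by Proposition~\ref{p:retract}, and identify $F_1\ten G$ with $R$. We write $D_j=F_j\ten F_j^\vee$ and $\eta_j:R\to D_j$ for the unit.

The counit of $F_1$ gives a morphism
\[
\gamma:F_1^\vee=F_1^\vee\ten F_1\ten G\longrightarrow G.
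\]
By a triangle identity, $\pi=1\ten\gamma:D_1\to F_1\ten G=R$ satisfies $\pi\eta_1=\mathrm{id}$. The cone $Q$ of $\gamma$ has class zero in $\cn(\Gamma_1,R)$. By Proposition~\ref{p:null}, applied with $C=\Gamma_1$, there are a flexible pair $(\Gamma_2,F_2)$ and $Y\in\cn(\Gamma_1,\Gamma_2)$ with $Q\cong Y\ten F_2^\vee$.

The morphism $G\to Q$ is adjoint to a morphism $G\ten_RF_2\to Y$, which we complete to a triangle $X\xrightarrow{p}G\ten F_2\to Y\to X[1]$. Applying $?\ten F_2^\vee$ to this triangle, we can choose $\beta$ so as to obtain a morphism of triangles
\[
\xymatrix{
F_1^\vee\ar[r]^\gamma\ar[d]_\beta&G\ar[r]\ar[d]^{1\ten\eta_2}&Q\ar@{=}[d]\ar[r]&F_1^\vee[1]\ar[d]\\
X\ten F_2^\vee\ar[r]^{p\ten1}&G\ten D_2\ar[r]&Q\ar[r]&X\ten F_2^\vee[1].}
\]
Now apply $F_1\ten\,?$. This gives a morphism of triangles which starts with
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
D_1\ar[r]^\pi\ar[d]_b&R\ar[r]\ar[d]^{\eta_2}&F_1\ten Q\ar@{=}[d]\\
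\RHom(F_2,F_1\ten X)\ar[r]^(0.68)q&D_2\ar[r]&F_1\ten Q,}}
\end{equation}
where $q$ is composition with $1\ten p:F_1\ten X\to F_2$. Let $\varphi:F_2\to F_1\ten X$ be adjoint to $b\eta_1$, and let $(\Gamma,F)$ be a gluing along $(X,\varphi)$. We check the hypotheses of Proposition~\ref{p:gluing}~(c), using the same letters for the maps induced on cohomology.

Since $qb\eta_1=\eta_2\pi\eta_1=\eta_2$, we have $(1\ten p)\varphi=\mathrm{id}$. Thus $q\varphi_*=\mathrm{id}$. So $\varphi_*$ is injective, and
\[
H^*\RHom(F_2,F_1\ten X)=\im\varphi_*\oplus\ker q.
\]
The morphism $b=1\ten\beta$ commutes with the action of endomorphisms of $F_1$. Hence $b(f)=(f\ten1)\varphi$ for $f\in H^*D_1$, that is, $\theta$ is induced by $b$. Both $\pi$ and $q$ are surjective. The long exact sequences of \eqref{eq:square} therefore identify both $\ker\pi$ and $\ker q$ with $H^{*-1}(F_1\ten Q)$, compatibly with $b$. It follows that $\theta$ maps $\ker\pi$ isomorphically onto $\cok\varphi_*$. So $\theta$ is surjective, and
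\[
\dim_kH^*\RHom_\Gamma(F,F)=\dim_k\ker\theta=\dim_kH^*D_1-\dim_k\ker\pi=\dim_kH^*R.
\]
The composite $H^*R\to H^*\RHom_\Gamma(F,F)\to H^*D_1$ is $\eta_1$, which is injective. Hence the first map is bijective. Finally $Fe_0=F_1e_0\cong F_A$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{t:main}
Let $R$ be a smooth and proper dg algebra with decomposable diagonal class. Let $A$ be an elementary algebra of finite global dimension with $n\geq0$ simple modules, and $\iota:K_0(R)\to K_0(A)$ a homomorphism preserving the Euler forms. Then $R$ embeds into an elementary algebra of finite global dimension with $n+2$ simple modules. This algebra has the form
\[
B=\begin{pmatrix}A&*\\0&B_0\end{pmatrix},
\]
where $B_0$ is an extension of the Kronecker algebra by a nilpotent ideal. The composite $K_0(R)\to K_0(B)\to K_0(A)$ is $\iota$.
\end{theorem}

\begin{proof}
Let $\Gamma$ and $F$ be given by Proposition~\ref{p:embed}. Replacing $\Gamma$ by $\Gamma\times\Gamma_0$ if necessary, with $\Gamma_0$ as in the proof of Proposition~\ref{p:null}, we may assume that $m\geq1$ and $N_1\neq0$. By Proposition~\ref{p:kronecker}, $B=B(\Gamma)$ has finite global dimension, and
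\[
H^*R\longrightarrow H^*\RHom_\Gamma(F,F)\longrightarrow H^*\RHom_B(\Theta F,\Theta F)
\]
is bijective. So $R$ embeds into $B$. The last assertion holds because $\Theta F\ten_BA\cong Fe_0\cong F_A$.
\end{proof}

Recall that an algebra is \emph{derived simple} if its unbounded derived category is not a recollement of the derived categories of two non-zero algebras.

\begin{theorem}\label{t:two-simples}
Every phantom embeds into a derived simple elementary algebra of finite global dimension with two simple modules. No phantom embeds into an algebra of finite global dimension with one simple module.
\end{theorem}

\begin{proof}
Let $R$ be a phantom. Then $K_0(R)=0$ by \eqref{eq:dual-basis}, so Theorem~\ref{t:main} applies with $A=0$. The algebra $B$ constructed in its proof has Cartan matrix
\[
\begin{pmatrix}d+1&d+2\\d&d+1\end{pmatrix},\qquad d=\dim_kN_1\geq1.
\]
Thus the Euler form has determinant $1$. Its value on the class $a[P_1]+b[P_2]$ is $(d+1)(a+b)^2$, which is never $1$.

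Suppose that $B$ is not derived simple. By \cite{AKLY} (see \cite[Lemma 2.1]{LiuYang}), the two outer algebras of a non-trivial recollement are finite-dimensional, have finite global dimension and have one simple module each. So they are Morita equivalent to division algebras $\Delta_1$ and $\Delta_2$. By the same lemma, $\per(B)$ is generated by a semiorthogonal pair $E_1,E_2$ with $\RHom(E_i,E_i)=\Delta_i$. Their classes form a basis of $K_0(B)$, whence $\dim_k\Delta_1\cdot\dim_k\Delta_2=1$. So $\chi(E_1,E_1)=1$, a contradiction.

An algebra of finite global dimension with one simple module is simple artinian. Its derived category has no thick subcategories other than zero and itself, and its Grothendieck group is not zero.
\end{proof}

Suppose that $R$ has decomposable diagonal class. Let $\nu(R)$ be the least number of simple modules of an elementary algebra of finite global dimension into which $R$ embeds. Let $\nu_0(R)$ be the least number of simple modules of such an algebra $A$ admitting a homomorphism $K_0(R)\to K_0(A)$ which preserves the Euler forms. The second number depends only on the Euler form of $R$.

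\begin{corollary}\label{c:bounds}
If $K_0(R)$ has rank $r$, then
\[
\nu_0(R)\leq\nu(R)\leq\nu_0(R)+2\leq2r+3.
\]
For a phantom, $\nu_0(R)=0$ and $\nu(R)=2$. So the constant $2$ cannot be lowered.
\end{corollary}

\begin{proof}
In view of Lemma~\ref{l:necessary} and Theorems~\ref{t:main} and \ref{t:two-simples}, it remains to show that $\nu_0(R)\leq2r+1$ for $r\geq 1$. Let $\mathsf X$ be the Gram matrix of the Euler form in a basis of $K_0(R)$, and $\mathbf 1\in\Z^r$ the column with all entries $1$. For large $c$ the $r\times(r+1)$ matrix
\[
\mathsf M=\big(\,\mathsf X-2I_r+(c-1)\mathbf 1\mathbf 1^{\mathrm{tr}}\ \big|\ c\mathbf 1\,\big)
\]
has non-negative entries. So there is a bipartite quiver with $2r+1$ vertices whose path algebra has Gram matrix $\left(\begin{smallmatrix}I_r&\mathsf M\\0&I_{r+1}\end{smallmatrix}\right)$ in the basis of indecomposable projectives. The map $v\mapsto(v,v,-\mathbf 1^{\mathrm{tr}}v)$ pulls this form back to $\mathsf X$.
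\end{proof}

\begin{corollary}\label{c:common}
Let $A$ and $A'$ be elementary algebras of finite global dimension with $n$ simple modules whose Cartan matrices are congruent over $\Z$. Then $\cd^b(\md A)$ and $\cd^b(\md A')$ are both admissible subcategories of $\cd^b(\md B)$, for one elementary algebra $B$ of finite global dimension with $n+2$ simple modules.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to $R=A'$. The triangular form of $B$ shows that $\cd^b(\md A)$ is admissible too.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
The phantoms of Krah \cite{Krah} and of Liu and Shen \cite{LiuShen} (in the ungraded case) have zero Grothendieck group and live over elementary algebras of finite global dimension. By Lemma~\ref{l:necessary} they are phantoms in our sense. Hence they occur over algebras with two simple modules. In particular, such algebras with a phantom exist over every field of characteristic zero.
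\end{example}

\begin{example}
If $R$ is a phantom and $R'$ is any non-zero smooth and proper dg algebra, then $R\ten_kR'$ is a phantom, because its diagonal class is the external product of the two diagonal classes. So Theorem~\ref{t:two-simples} applies to the tensor product of $\per(R)$ with the derived category of any smooth projective variety.

Take $R'=k^s$. We obtain a derived simple algebra $B$ with two simple modules such that $\cd^b(\md B)$ contains $s$ pairwise orthogonal admissible copies of $\per(R)$. Thus the derived simple algebras in the dichotomy of Liu and Yang admit semiorthogonal decompositions of unbounded length, although their Grothendieck group is $\Z^2$.
\end{example}

\begin{example}
Let $\Lambda$ be a graded Kronecker algebra with graded space of arrows $V$. By \cite[Corollary 3.3]{LiuYang}, $\Lambda$ is not derived equivalent to an algebra unless $V$ lives in two consecutive degrees. Its diagonal class is decomposable, and its Euler form is that of the ungraded Kronecker algebra with $|\chi(V)|$ arrows. By Theorem~\ref{t:main}, $\Lambda$ embeds into an algebra with four simple modules, however far apart the degrees of the arrows are.
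\end{example}

Two matters are not settled here. We do not determine which categories with Grothendieck group $\Z$ or $\Z^2$ occur over algebras with exactly two simple modules. Also, the construction needs one element of $k$ for each vertex $k[x_i]$, so it does not cover finite fields.

\end{document}
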